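\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp Reduction of Ulrich Sheaves to Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{corc*}{Corollary C}
\newtheorem*{thmd*}{Theorem D}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
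\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rmH}{\mathrm{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\maketitle

\begin{abstract}
Kulkarni, Mustopa and Shipman reduced the construction of Ulrich sheaves on a variety $X$ with equations of degree at most $N$ to a problem on the preimage of a suitable aCM curve $C$ under a linear projection. We determine exactly which curves have their extension property: $C$ must be linearly normal and lie on no hypersurface of degree $N$. We also prove an extension theorem in which $N$ does not appear. If $X$ has degree $d$ and sectional genus $g$, it applies to complete intersection curves of degrees greater than $3+(2g-2)/d$. Finally, we show that the threshold $N$ is optimal even for the existence of Ulrich sheaves, and even when the projection and the curve are general.
\end{abstract}

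\section{Introduction}

An \textit{Ulrich sheaf} on an $m$-dimensional complex projective variety $X\subseteq\PP^n$ is a nonzero coherent sheaf $\cE$ which becomes a trivial vector bundle when pushed forward along a finite linear projection $f:X\to\PP^m$. The choice of $f$ does not matter, because the condition amounts to the vanishing of all cohomology of $\cE(-1),\dots,\cE(-m)$ \cite[Proposition 2.1]{ESW}.

Eisenbud and Schreyer asked whether such sheaves always exist. They do on curves \cite{ESW}, on hypersurfaces \cite{BHS}, and on every smooth surface once the polarization is replaced by a large multiple \cite{CH}. The general answer is now known to be negative: Anghel \cite{An} found smooth surfaces with no Ulrich sheaf, and Lopez \cite{Lo} extended this to all higher dimensions. It therefore makes sense to ask how much of $X$ one has to see in order to decide whether it has an Ulrich sheaf.

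Kulkarni, Mustopa and Shipman showed that one curve is enough. For any finite morphism $f$, call a nonzero coherent sheaf \textit{$f$-Ulrich} if its direct image is a trivial bundle. For a closed subscheme $Z\subseteq\PP^m$, write $f_Z:X_Z\to Z$ for the base change of the projection $f$. Ulrich sheaves on $X$ restrict to $f_Z$-Ulrich sheaves on $X_Z$. The main theorem of \cite{KMS} says that every $f_C$-Ulrich sheaf arises in this way under the following hypotheses: the homogeneous ideal of $X$ is generated in degree at most $N$, where $N\geq2$; the projection $f$ is general; $C$ is an arithmetically Cohen-Macaulay (aCM) curve whose ideal is generated in degrees at least $N+1$; and $X_C$ is smooth and irreducible.

Our first result replaces these hypotheses by a necessary and sufficient condition. Let $\Sigma_N(X)\subseteq X$ be the closed set of points at which $\cI_X(N)$ is not generated by global sections. In the setting of \cite{KMS} it is empty.

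\begin{thma*}
Let $m,N\geq2$, and let $Z\subseteq\PP^m$ be a nondegenerate closed subscheme with $\rmH^0(\cO_Z)=\CC$, for instance a connected reduced curve spanning $\PP^m$. The following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is linearly normal and lies on no hypersurface of degree $N$.
\item[(ii)] For every $m$-dimensional variety $X\subseteq\PP^n$ and every finite linear projection $f:X\to\PP^m$ such that some point of $Z$ lies outside $f(\Sigma_N(X))$, restriction is an equivalence from the category of Ulrich sheaves on $X$ to that of $f_Z$-Ulrich sheaves on $X_Z$.
\item[(iii)] For some integral hypersurface $X\subset\PP^{m+1}$ of degree $N$ and some finite linear projection $f$, every $f_Z$-Ulrich sheaf extends to an Ulrich sheaf on $X$.
\end{itemize}
\end{thma*}

As a consequence we find the least degree and the least genus of a smooth curve with the extension property (Corollary \ref{cor:least}). For fixed $m\geq3$ the least genus is asymptotic to $N^{m-1}/m!$, whereas aCM curves require genus of order $N^m$.

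The implication (i)$\Rightarrow$(ii) refines the argument of \cite{KMS}, which lifts relations of low degree from $Z$ to $\PP^m$. For a given $X$ one can often do much better by a different argument, which uses semistability on the infinitesimal neighborhoods of $X_C$ and ignores the equations of $X$. We write $\cN_X$ and $\cN_C$ for the normal sheaves in $\PP^n$ and $\PP^m$, and $\mu_{\max},\mu_{\min}$ for the extreme Harder-Narasimhan slopes.

\begin{thmb*}
Let $X\subseteq\PP^n$ be a variety of dimension $m\geq2$, degree $d\geq2$ and sectional genus $g$, and let $f:X\to\PP^m$ be a finite linear projection. Let $C\subset\PP^m$ be a smooth linearly normal curve lying on no quadric, such that $X_C$ is smooth and irreducible. If
\begin{equation}\label{eq:slope}
\mu_{\max}(\cN_X|_{X_C})<d\cdot\mu_{\min}(\cN_C),
\end{equation}
then restriction is an equivalence from Ulrich sheaves on $X$ to $f_C$-Ulrich sheaves on $X_C$. In particular, this holds whenever $X_C$ is smooth and irreducible and $C$ is a smooth complete intersection of hypersurfaces of degrees greater than
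\[
3+\frac{2g-2}{d}.
\]
\end{thmb*}

For complete intersection curves, hence for all surfaces $X$, Theorem B contains the theorem of \cite{KMS}. The gain can be arbitrarily large: there are smooth linearly normal surfaces with $N\to\infty$ for which plane quartics suffice (Remark \ref{rmk:compare}). For a smooth hypersurface the number $3+(2g-2)/d$ equals $d$, so the bound is sharp by Theorem A.

Both theorems can be phrased in Brill-Noether terms.

\begin{corc*}
Let $C$ and $X_C$ be smooth irreducible curves to which Theorem A(ii) or Theorem B applies. Let $d=\deg X$, let $b$ be the degree of the branch divisor of $f_C$, and fix $p\in C$. Up to isomorphism, Ulrich sheaves of rank $r$ on $X$ correspond bijectively to vector bundles $\cF$ of rank $r$ on $X_C$ with
\[
\deg\cF=br/2,\qquad h^0(\cF)\geq dr,\qquad h^0(\cF(-f_C^*p))=0.
\]
\end{corc*}

This leaves a harder question. Theorem A shows that individual sheaves can fail to extend when $C$ lies on a hypersurface of degree $N$. But it does so using hypersurfaces $X$, which have Ulrich sheaves anyway. One might still hope that the \emph{existence} of an Ulrich sheaf is detected by a much smaller curve, say a general plane cubic when $m=2$. In fact the threshold cannot be lowered even by one.

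\begin{thmd*}
Let $m,N\geq2$.
\begin{itemize}
\item[(i)] There is a smooth surface $X$, scheme-theoretically cut out by forms of degree $N$, which has no Ulrich sheaf and has the following property. For a general linear projection $f$ there is a point $o\in\PP^2$ such that, for every plane curve $C$ of degree at least $3$,
\[
X_C\text{ carries an $f_C$-Ulrich sheaf}\iff \deg C\leq N\text{ and }o\notin C.
\]
\item[(ii)] The $m$-dimensional cone $X$ over this surface has no Ulrich sheaf. If $f$ is general and $C\subset\PP^m$ is a general translate of a smooth irreducible curve with $N$-regular ideal sheaf, then $X_C$ is smooth and irreducible and carries an $f_C$-Ulrich bundle.
\item[(iii)] Let $C\subset\PP^m$ be any smooth irreducible curve on a hypersurface of degree $N$. There are an $m$-dimensional variety $X$ with no Ulrich sheaf and a projection $f:X\to\PP^m$ from a general center such that $X_C$ is smooth and irreducible and carries an $f_C$-Ulrich bundle.
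\end{itemize}
In each case $\Sigma_N(X)$ is disjoint from $X_C$. If $N\geq90$, the homogeneous ideal of $X$ is generated in degree at most $N$.
\end{thmd*}

Thus a smooth irreducible linearly normal curve detects the existence of Ulrich sheaves, for all $X$ and $f$ as in Theorem A(ii), if and only if it lies on no hypersurface of degree $N$. Part (ii) applies to the curve defined by the maximal minors of a general $N\times(N+m-2)$ matrix of linear forms, which is aCM with ideal generated in degree $N$. For $N\geq90$ this example satisfies every hypothesis of \cite{KMS}, except that $N+1$ has become $N$. When $m\geq3$ the varieties in Theorem D are singular in codimension $3$. In these dimensions we obtain smooth examples only for large $N$ and special projections (Remark \ref{rmk:smooth}).

The main ingredient of Theorem D is Proposition \ref{prop:cone}. It provides a cone whose hypersurface sections of degree $N$ carry Ulrich sheaves precisely when they contain the vertex. The base of the cone is one of Anghel's surfaces, polarized just below the point at which Ulrich bundles begin to exist. Two sections of the cone can agree over $C$ although only one of them contains the vertex.

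\section{Preliminaries}

The ground field is $\CC$, and varieties are integral. We use the definition of an Ulrich sheaf given above for any $m$-dimensional closed subscheme of $\PP^n$. A sheaf is \textit{acyclic} if all of its cohomology vanishes. A subscheme $Z\subseteq\PP^m$ is \textit{linearly normal} if every section of $\cO_Z(1)$ is the restriction of a linear form.

Choose coordinates $x_0,\dots,x_m,y_1,\dots,y_c$ on $\PP^n$ so that the projection under consideration is $\pi(x,y)=x$. Let $\Pi$ be its center and $V=\PP^n\setminus\Pi$. For $Z\subseteq\PP^m$ put $V_Z=\pi^{-1}(Z)$.

\begin{dfn}
A coherent sheaf on $V_Z$ is \textit{$\pi_Z$-Ulrich} if its direct image on $Z$ is $\cO_Z^t$ for some $t\geq1$. For $Z=\PP^m$ we say \textit{$\pi$-Ulrich}.
\end{dfn}

The support of such a sheaf is finite over $Z$, hence closed in $\PP^n$. If $X\subset V$ and $f=\pi|_X$, the $f_Z$-Ulrich sheaves are the $\pi_Z$-Ulrich sheaves annihilated by $\cI_X$. The following dictionary is standard. It underlies the relation between Ulrich sheaves and Clifford algebras; see \cite{KL}.

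\begin{lma}\label{lma:matrices}
Assume $\rmH^0(\cO_Z)=\CC$. The category of $\pi_Z$-Ulrich sheaves is equivalent to the category of tuples $A=(A_1,\dots,A_c)$ of commuting square matrices with entries in $\rmH^0(\cO_Z(1))$, whose morphisms are the constant intertwining matrices. A form $\Phi(x,y)$ annihilates the sheaf attached to $A$ if and only if $\Phi(x,A)=0$.
\end{lma}

\begin{proof}
The morphism $\pi$ is affine and $\pi_*\cO_V=\Sym^\bullet(\cO_{\PP^m}(-1)^c)$. A module structure on $\cO_Z^t$ over this algebra consists of $c$ commuting maps $\cO_Z^t\to\cO_Z(1)^t$, namely the multiplications by the $y_i$. Maps between trivial bundles on $Z$ are constant matrices.
\end{proof}

\begin{prop}\label{prop:ambient}
Assume that $\rmH^0(\cO_Z)=\CC$ and that $Z$ is linearly normal and lies on no quadric. Then restriction is an equivalence from $\pi$-Ulrich sheaves to $\pi_Z$-Ulrich sheaves. If $\rmH^0(\cI_Z(k))=0$, a form of degree $k$ annihilates a $\pi$-Ulrich sheaf as soon as it annihilates its restriction.
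\end{prop}

\begin{proof}
Each matrix $A_i$ on $Z$ lifts uniquely to a matrix of linear forms. The commutators of the lifts are matrices of quadrics vanishing on $Z$, so they are zero. By uniqueness, a constant matrix that intertwines two tuples also intertwines their lifts. The last claim holds because the entries of $\Phi(x,A)$ have degree $\deg\Phi$.
\end{proof}

We also need matrix roots of forms, as in \cite{Ch,BHS}.

\begin{lma}\label{lma:root}
For every form $\Phi$ of degree $k\geq1$ there is a square matrix $\alpha$ of linear forms with $\alpha^k=\Phi\cdot I$.
\end{lma}

\begin{proof}
Write $\Phi=\sum\lambda_i^k$ with the $\lambda_i$ linear, and let $\zeta$ be a primitive $k$-th root of unity. Take matrices $e_i$ with $e_i^k=I$ and $e_ie_j=\zeta e_je_i$ for $i<j$, for example from the regular representation of the algebra with these relations. Then $\alpha=\sum\lambda_ie_i$ works, by the quantum binomial theorem.
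\end{proof}

\begin{lma}\label{lma:curves}
Let $f:D\to C$ be a finite morphism of degree $d$ between smooth irreducible projective curves, with branch divisor of degree $b$, and let $p\in C$. Every $f$-Ulrich sheaf is a semistable vector bundle. A vector bundle $\cF$ of rank $r$ is $f$-Ulrich if and only if $\deg\cF=br/2$, $h^0(\cF)\geq dr$ and $h^0(\cF(-f^*p))=0$.
\end{lma}

\begin{proof}
Riemann-Roch and Riemann-Hurwitz give $\deg f_*\cF=\deg\cF-br/2$. An $f$-Ulrich sheaf has no torsion, and subsheaves of a trivial bundle have degree at most $0$. This proves semistability and the necessity of the three conditions. Conversely, the last two conditions say that the evaluation map $\rmH^0(\cF)\otimes\cO_C\to f_*\cF$ is an isomorphism at $p$. Both bundles have degree $0$, so it is an isomorphism everywhere.
\end{proof}

\begin{rmk}
Lemma \ref{lma:curves} is modeled on \cite[Proposition B]{KMS}, where global generation appears in place of the vanishing condition. The change is needed. If $f:D\to\PP^1$ is a double cover by an elliptic curve, then $f^*\cO(1)$ is globally generated, of degree $b/2=2$, with two sections. Its direct image is $\cO(1)\oplus\cO(-1)$.
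\end{rmk}

\section{Reduction to curves}

We now prove Theorems A and B. Corollary C follows from them and Lemma \ref{lma:curves}.

Under the hypotheses of Theorem A(i) or of Theorem B, Proposition \ref{prop:ambient} shows that restriction is fully faithful. It also extends a given $f_Z$-Ulrich sheaf $\cF$ to a $\pi$-Ulrich sheaf $\cE$ on $V$. What remains is to show that $\cI_X\cE=0$.

\begin{proof}[Proof of Theorem A]
(i)$\Rightarrow$(ii). Take $\cF$ and $\cE$ as above. By Proposition \ref{prop:ambient}, every form of degree $N$ vanishing on $X$ annihilates $\cE$. Pick $z\in Z\setminus f(\Sigma_N(X))$. By Nakayama's lemma, the points of the support of $\cE$ above $z$ belong to the support of $\cF$. They therefore lie in $X\setminus\Sigma_N(X)$, where forms of degree $N$ generate $\cI_X$. So the subsheaf $\pi_*(\cI_X\cE)\subseteq\cO_{\PP^m}^t$ vanishes near $z$. Since it is torsion-free, it is zero.

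(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $\Phi(x,y)$ be the equation of $X$, scaled to be monic in $y$. Consider a square matrix $\beta=\beta_0+y\beta_1$, where $\beta_1$ is constant and $\beta_0$ has entries in $\rmH^0(\cO_Z(1))$, such that $\beta^N=\Phi\cdot I$ on $V_Z$. Then $\beta_1^N=I$, so
\[
\beta=(yI-A)\beta_1,\qquad A=-\beta_0\beta_1^{-1}.
\]
The cokernel of $\beta$ is the $\pi_Z$-Ulrich sheaf attached to $A$, and $\Phi$ annihilates it. By (iii) and Lemma \ref{lma:matrices}, $A$ is the restriction of a matrix $\widetilde A$ of linear forms with $\Phi(x,\widetilde A)=0$. We apply this to two choices of $\beta$.

First let $G\in\rmH^0(\cI_Z(N))$. Lemma \ref{lma:root} gives a matrix $\beta$ of linear forms with $\beta^N=(\Phi+G)I$. The same computation over $\PP^m$ shows that $A$ is a matrix of linear forms with $\Phi(x,A)=-G\cdot I$. As $Z$ is nondegenerate, $\widetilde A=A$. Hence $G=0$.

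Next let $s\in\rmH^0(\cO_Z(1))$. Take $\alpha$ with $\alpha^N=\Phi\cdot I$ and a primitive $N$-th root of unity $\zeta$, and set
\[
\beta=\begin{pmatrix}\alpha&sI\\0&\zeta\alpha\end{pmatrix}.
\]
The upper right block of $\beta^N$ is $(1+\zeta+\dots+\zeta^{N-1})s\alpha^{N-1}=0$, so $\beta^N=\Phi\cdot I$. It follows that the entries of $\beta_0=-A\beta_1$, among them $s$, are restrictions of linear forms.
\end{proof}

\begin{cor}\label{cor:least}
Let $m\geq3$ and $N\geq2$, and put
\[
\delta=\left\lceil\frac{\binom{N+m}{m}-m-1}{N-1}\right\rceil .
\]
Among the smooth irreducible curves in $\PP^m$ satisfying the conditions of Theorem A, the least degree is $\delta$ and the least genus is $\delta-m$.
\end{cor}

\begin{proof}
Such a curve $C$ has $h^0(\cO_C(1))=m+1$. Hence
\[
\binom{N+m}{m}\leq h^0(\cO_C(N))\leq m+1+(N-1)\deg C,
\]
and its genus is at least $\deg C-m$ by Riemann-Roch. This gives the lower bounds.

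Now let $C\subset\PP^m$ be a general nonspecial curve of degree $\delta$ and genus $\delta-m$. It is linearly normal, and $h^0(\cO_C(N))=m+1+(N-1)\delta\geq\binom{N+m}{m}$. By the theorem of Ballico and Ellia \cite{BE}, all restriction maps $\rmH^0(\cO_{\PP^m}(k))\to\rmH^0(\cO_C(k))$ have maximal rank. So the one for $k=N$ is injective.
\end{proof}

For comparison, an aCM curve on no hypersurface of degree $N$ has $h$-vector beginning with $\binom{i+m-2}{m-2}$, $0\leq i\leq N$. Its genus is therefore at least $\sum_{i=2}^N(i-1)\binom{i+m-2}{m-2}\sim(m-1)N^m/m!$.

\begin{proof}[Proof of Theorem B]
Put $D=X_C$. The smooth curve $D$ is locally cut out in $X$ by $m-1$ equations, so $X$ is smooth along $D$. In particular $\cN_X|_D$ is a vector bundle, $f$ is flat near $D$, and $f_C$ has degree $d$.

Take $\cF$ and $\cE$ as above, and let $\cJ=\cI_C\cdot\cO_V$. We claim that
\begin{equation}\label{eq:induction}
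\cI_X\cE\subseteq\cJ^k\cE\qquad\text{for all }k\geq1.
\end{equation}
For $k=1$ this says that $\cF=\cE/\cJ\cE$ is an $\cO_X$-module. Assume it for some $k$. The natural map
\[
\cF\otimes f_C^*\Sym^k\cN_C^\vee\longrightarrow\cJ^k\cE/\cJ^{k+1}\cE
\]
is an isomorphism, as one sees by applying $\pi_*$ and using that $\pi_*\cE$ is free. Multiplication gives a map $\cI_X\otimes\cE\to\cJ^k\cE/\cJ^{k+1}\cE$. Its target is an $\cO_D$-module, so it factors through a map of vector bundles on $D$,
\[
\theta_k:\cN_X^\vee|_D\otimes\cF\longrightarrow\cF\otimes f_C^*\Sym^k\cN_C^\vee .
\]
The bundle $\cF$ is semistable by Lemma \ref{lma:curves}. In characteristic $0$, semistability on curves is preserved by tensor products, symmetric powers and finite pullback \cite[Chapter 3]{HL}. Consequently the source of $\theta_k$ has
\[
\mu_{\min}=\mu(\cF)-\mu_{\max}(\cN_X|_D),
\]
and the target has
\[
\mu_{\max}=\mu(\cF)-kd\,\mu_{\min}(\cN_C).
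\]
Since $\cN_C(-1)$ is globally generated, $\mu_{\min}(\cN_C)>0$. By \eqref{eq:slope} the first number exceeds the second, so $\theta_k=0$. This proves \eqref{eq:induction}. It follows that $\pi_*(\cI_X\cE)\subseteq\bigcap_k\cI_C^k\cO_{\PP^m}^t=0$, which proves the first assertion.

For the second, we bound the left side of \eqref{eq:slope}. The bundle $\cN_X(-1)|_D$ is a quotient of $T_{\PP^n}(-1)|_D$, so it is globally generated. All its quotients have nonnegative degree, whence
\[
\mu_{\max}(\cN_X(-1)|_D)\leq\deg\cN_X(-1)|_D=\deg\omega_X(m+1)|_D .
\]
Let $U=\PP^m\setminus f(\operatorname{Sing}X)$. Its complement misses $C$, so has codimension at least $2$. Thus $\operatorname{Pic}U=\mathbb{Z}\cdot\cO(1)$, and $U$ contains a general line $\ell$. The curve $X_\ell$ is a smooth linear section of $X$, on which $\omega_X(m+1)$ has degree $2g-2+2d$ by adjunction. So the norm of $\omega_X(m+1)$ under the finite flat map $f^{-1}(U)\to U$ is $\cO_U(2g-2+2d)$. Restricting to $C$ gives $\deg\omega_X(m+1)|_D=(2g-2+2d)\deg C$. Therefore
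\[
\mu_{\max}(\cN_X|_D)\leq(2g-2+3d)\deg C .
\]
Suppose that $C$ is a complete intersection whose smallest degree $e$ exceeds $3+(2g-2)/d$. Then $e\geq3$, so $C$ is linearly normal and lies on no quadric. Moreover $\mu_{\min}(\cN_C)=e\deg C$, and \eqref{eq:slope} follows.
\end{proof}

\begin{rmk}\label{rmk:compare}
If $X_C\not\subseteq\Sigma_N(X)$, then $\cN_X^\vee(N)|_{X_C}$ is generically globally generated, and so $\mu_{\max}(\cN_X|_{X_C})\leq Nd\deg C$. Hence \eqref{eq:slope} holds for complete intersections of degrees greater than $N$. The same estimate and Theorem D(i) show that the inequality \eqref{eq:slope} has to be strict, even for the existence statement.

To see the gain over $N$, let $\Gamma\subset\PP^3$ be a general nonspecial curve of genus $\gamma$ and degree $\gamma+3$, and let $X=\Gamma\times\PP^1\subset\PP^7$. Here $d=2\gamma+6$ and $g=\gamma$, so Theorem B applies to plane quartics. On the other hand, a form which vanishes on $X$ but not on $\PP^3\times\PP^1$ restricts to a nonzero equation of $\Gamma$ on some copy of $\PP^3$. By \cite{BE} its degree is at least $(1-o(1))\sqrt{6\gamma}$.
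\end{rmk}

\section{Sharpness}

The rest of the paper is devoted to Theorem D.

\subsection{A surface just below the threshold}

Let $H$ be a very ample divisor on a smooth surface $S$. The pair $(S,aH)$ has an Ulrich sheaf if and only if there is a nonzero vector bundle $\cU$ such that $\cU$ and $\cU(-aH)$ are acyclic; the Ulrich bundle is then $\cU(aH)$. We use two known results.
\begin{itemize}
\item If $(S,aH)$ has an Ulrich sheaf, then $a^2H^2\geq\sigma(S):=(K_S^2-2c_2(S))/3$. This is \cite[Proposition 2.1]{An}, which extends an observation of Beauville.
\item The pair $(S,aH)$ has an Ulrich sheaf for all $a\gg0$ \cite[Theorem 1.2]{CH}.
\end{itemize}
The next lemma shows that existence sets in at a definite value of $a$. When $a$ divides $a'$, the tensor product construction in its proof goes back to \cite{ESW}.

\begin{lma}\label{lma:monotone}
If $(S,aH)$ has an Ulrich sheaf, then so does $(S,a'H)$ for every integer $a'>a$.
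\end{lma}

\begin{proof}
By \cite[Theorem 0.1]{ES} (see also \cite{EFW}), every strictly increasing sequence of four integers is the degree sequence of a pure resolution of a nonzero finite-length graded module over $\CC[x_0,x_1,x_2]$. Take the sequence $(0,a,a',a+a')$. Sheafify the resolution, twist by $a'$, and pull back along a finite map $S\to\PP^2$ given by sections of $H$. The result is an exact sequence
\[
0\to\cO_S(-aH)^{t_3}\to\cO_S^{t_2}\to\cO_S((a'-a)H)^{t_1}\to\cO_S(a'H)^{t_0}\to0 .
\]
The image $\cW$ of the middle map is a nonzero vector bundle. Suppose $\cU$ and $\cU(-aH)$ are acyclic. The left half of the sequence shows that $\cU\otimes\cW$ is acyclic, and the right half shows that $\cU\otimes\cW(-a'H)$ is acyclic.
\end{proof}

We now turn to Hirzebruch's Kummer covers of the Hesse arrangement \cite{Hi}. The polarization and the two formulas below are those of \cite[Theorem 1.2]{An}. We also need the degrees of the equations, so we give a direct construction.

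\begin{lma}\label{lma:hesse}
For each $\nu\geq3$ there is a smooth irreducible surface $S\subset\PP^{47}$, scheme-theoretically cut out by forms of degree $\nu$, with $H^2=7\nu^9$ and $\sigma(S)=(3\nu^2-11)\nu^9$, where $H$ is the hyperplane class.
\end{lma}

\begin{proof}
The pencil spanned by $x^3+y^3+z^3$ and $xyz$ contains four triangles $c_i=\ell_{i1}\ell_{i2}\ell_{i3}$. Each of its nine base points lies on exactly one side of each triangle. Let $P$ be the blow-up of $\PP^2$ in these points. The strict transforms of the twelve lines have self-intersection $-2$. Together with the nine exceptional curves they form a simple normal crossing divisor $\Delta=\sum\Delta_s$, with $\sum\Delta_s^2=-33$.

The forms $\ell_{ik}$ and $c_i$ embed $P$ in $\PP^{11}\times\PP^3$, with coordinates $u_{ik}$ and $v_i$. The image is defined by nine linear equations in $u$, two linear equations in $v$, and
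\begin{equation}\label{eq:minors}
v_i\,u_{j1}u_{j2}u_{j3}=v_j\,u_{i1}u_{i2}u_{i3}\qquad(1\leq i<j\leq4).
\end{equation}
Define $S\subset\PP^{11}\times\PP^3$ by keeping \eqref{eq:minors} and replacing each variable by its $\nu$-th power in the eleven linear equations. Thus $S$ is cut out by \eqref{eq:minors} in the preimage of $P$ under the $\nu$-th power map, and there is a finite map $\rho:S\to P$. The equations have bidegrees $(\nu,0)$, $(0,\nu)$ and $(3,1)$. So the Segre image of $S$ in $\PP^{47}$ is cut out by forms of degree $\nu$.

We describe $\rho$ near a point $p\in P$, assuming as we may that $v_1(p)\neq0$.

If $p$ is on no exceptional curve, then $c_1(p)\neq0$, and \eqref{eq:minors} expresses the $v_j/v_1$ in terms of $u$. Here $S$ is obtained by adjoining $\nu$-th roots of the eleven functions $\ell_{ik}/\ell_{11}$ with $(i,k)\neq(1,1)$.

If $p$ lies over a base point, number the lines so that the $\ell_{i1}$ vanish at that base point. Then \eqref{eq:minors} expresses $u_{21},u_{31},u_{41}$ in terms of the other variables. Here $S$ is obtained by adjoining $\nu$-th roots of $\ell_{11}/\ell_{12}$, of $c_2/c_1$, $c_3/c_1$, $c_4/c_1$, and of the seven units $\ell_{ik}/\ell_{12}$ with $k\neq1$ and $(i,k)\neq(1,2)$.

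In both cases the eliminated variables automatically have the required $\nu$-th powers, because \eqref{eq:minors} holds on $P$. Also, those of the eleven functions that vanish at $p$ are local equations of the components of $\Delta$ through $p$, one for each component. Hence $S$ is smooth, $\rho$ is flat of degree $\nu^{11}$, and $\rho^*\Delta_s=\nu\Delta_s'$ for a simple normal crossing divisor $\Delta'=\sum\Delta_s'$ with
\[
\Omega_S(\log\Delta')=\rho^*\Omega_P(\log\Delta).
\]
The functions $\ell_{ik}/\ell_{11}$ are independent modulo $\nu$-th powers, so $S$ is irreducible by Kummer theory.

The class $\nu H$ is the pullback of four times a line minus the nine exceptional curves. This gives $H^2=7\nu^9$. The residue sequence gives $2\,\mathrm{ch}_2(\Omega_P(\log\Delta))=3\sigma(P)-\sum\Delta_s^2=-24+33=9$. The same formula on $S$ reads $3\sigma(S)+33\nu^9=9\nu^{11}$.
\end{proof}

\begin{prop}\label{prop:threshold}
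Let $N\geq2$. There are a smooth surface $S\subset\PP^{47}$, with hyperplane class $H$ and homogeneous coordinate ring $R$, and an integer $j\geq1$, such that the following hold for $a=(N-1)j$.
\begin{itemize}
\item[(i)] The pair $(S,aH)$ has no Ulrich sheaf.
\item[(ii)] There is a nonzero vector bundle $\cU$ on $S$ such that $\cU$ and $\cU(-(a+j)H)$ are acyclic.
\item[(iii)] In its embedding by $R_a$, the surface $S$ is scheme-theoretically cut out by quadrics, and its homogeneous ideal is generated in degree at most $90$.
\end{itemize}
\end{prop}

\begin{proof}
Put $a_0=N(N-1)\geq2$, and take $S$ from Lemma \ref{lma:hesse} with $\nu=2a_0$. Since $7a_0^2<12a_0^2-11$, the pair $(S,a_0H)$ has no Ulrich sheaf. By \cite{CH} there is a largest $j$ for which $(S,(N-1)jH)$ has no Ulrich sheaf, and $j\geq N$. This gives (i). By maximality $(S,(a+N-1)H)$ has an Ulrich sheaf, and Lemma \ref{lma:monotone} gives (ii).

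We have $2a\geq\nu$, so $S\subset\PP^{47}$ is cut out by forms of degree $2a$. These become quadrics on the $a$-th Veronese variety, whose own ideal is generated by quadrics. This proves the first half of (iii). By \cite{BEL}, a smooth variety of codimension $c$ which is scheme-theoretically cut out by forms of degree $\nu$ has $(c\nu-c+1)$-regular ideal sheaf. So the ideal of $S\subset\PP^{47}$ is generated in degree at most $45\nu\leq90a$, which proves the second half.
\end{proof}

\subsection{Hypersurface sections of a cone}

Fix $m,N\geq2$ and the data of Proposition \ref{prop:threshold}. Let $B=\bigoplus_kR_{ka}$, graded by $k$, and let
\[
T=\Proj B[w_1,\dots,w_{m-1}]\subset\PP^n .
\]
This is a cone of dimension $m+1$ over $(S,aH)$, with vertex $\Lambda\cong\PP^{m-2}$. For a nonzero element $F\in B[w]$ of degree $N$, let $Y_F\subset T$ be its zero scheme.

\begin{lma}\label{lma:vertex}
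If an $m$-dimensional closed subscheme $Y\subset T$ carries an Ulrich sheaf, then $\Lambda\subseteq Y$.
\end{lma}

\begin{proof}
Suppose not. After a linear change of the $w_i$, the scheme $Y$ misses the point at which $w_1$ is the only nonzero coordinate. Choose $x_0,x_1,x_2\in B_1$ with no common zero on $S$. Then $x_0,x_1,x_2,w_2,\dots,w_{m-1}$ define a finite projection $Y\to\PP^m$. By Lemma \ref{lma:matrices}, the remaining coordinates act on the Ulrich sheaf by commuting matrices of linear forms which satisfy the equations of $S$. Discard the matrix of $w_1$ and set $w_2=\dots=w_{m-1}=0$. By the same lemma, the resulting matrices define an Ulrich sheaf for $(S,aH)$. This contradicts Proposition \ref{prop:threshold}(i).
\end{proof}

\begin{prop}\label{prop:cone}
The scheme $Y_F$ carries an Ulrich sheaf if and only if $F|_\Lambda=0$.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{lma:vertex}. Assume $F|_\Lambda=0$, so that in multi-index notation
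\[
F=\sum_{|J|\leq N-1}r_Jw^J,\qquad r_J\in R_{(N-|J|)a}.
\]
Let $p:\widetilde T=\PP(\cO_S(aH)\oplus\cO_S^{m-1})\to S$ be the projective bundle of quotients, with tautological class $\xi$. We write $H$ also for $p^*H$. The natural map $q:\widetilde T\to T$ satisfies $q^*\cO(1)=\cO(\xi)$ and is an isomorphism over $T\setminus\Lambda$. The preimage of $\Lambda$ is the zero divisor of a section $z$ of $\cO(\xi-aH)$, and $r\in B_1$ pulls back to $zr$. Hence
\[
q^*F=z\widetilde F,\qquad\widetilde F=\sum_{|J|\leq N-1}r_J\,z^{N-1-|J|}w^J .
\]

Consider the space of sections
\[
W=zR_{a+j}\oplus w_1R_j\oplus\dots\oplus w_{m-1}R_j\subseteq\rmH^0(\widetilde T,\cO(\xi+jH)).
\]
Because $a=(N-1)j$, we have
\[
(N-|J|)a=(N-1-|J|)(a+j)+|J|\,j .
\]
Since $R$ is generated in degree $1$, each term of $\widetilde F$ is therefore a sum of products of $N-1$ elements of $W$. Lemma \ref{lma:root} now provides a $t\times t$ matrix $\alpha$ with entries in $W$ such that $\alpha^{N-1}=\widetilde F\cdot I$. With $\cU$ as in Proposition \ref{prop:threshold}(ii), define $\cG$ by
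\begin{equation}\label{eq:G}
0\to(p^*\cU)(-jH)^t\xrightarrow{\ \alpha\ }(p^*\cU)(\xi)^t\to\cG\to0 .
\end{equation}
The sheaf $\cG$ is annihilated by $\widetilde F$, and its support is the whole zero locus of $\widetilde F$. So $q_*\cG$ is a nonzero sheaf on $Y_F$.

We claim that $\cG(-i\xi)$ is acyclic for $1\leq i\leq m$. The fibers of $p$ are copies of $\PP^{m-1}$, and
\[
Rp_*\cO=\cO_S,\qquad Rp_*\cO(-k\xi)=0\quad(0<k<m),\qquad Rp_*\cO(-m\xi)=\cO_S(-aH)[1-m].
\]
Twist \eqref{eq:G} by $-i\xi$ and apply $Rp_*$. The middle term becomes $\cU^t$ if $i=1$ and zero otherwise. The left term becomes a shift of $\cU(-(a+j)H)^t$ if $i=m$ and zero otherwise. All of these are acyclic, which proves the claim.

Let $h:Y_F\to\PP^m$ be a finite linear projection, and regard $\cG$ as a sheaf on $q^{-1}(Y_F)$. By the claim, the complex $K=R(h\circ q)_*\cG$ satisfies $R\mathrm{Hom}(\cO(i),K)=0$ for $1\leq i\leq m$. Since $\cO,\cO(1),\dots,\cO(m)$ is a full exceptional collection on $\PP^m$ \cite{Bei}, $K$ is a direct sum of shifts of $\cO$. In particular its zeroth cohomology sheaf $h_*q_*\cG$ is trivial. So $q_*\cG$ is Ulrich.
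\end{proof}

\begin{cor}\label{cor:swap}
Let $X=Y_F$, let $f=\pi|_X$ be a finite linear projection, and let $C\subset\PP^m$ be a curve. If some $G\in\rmH^0(\cI_C(N))$ satisfies $(\pi^*G)|_\Lambda=F|_\Lambda$, then $X_C$ carries an $f_C$-Ulrich sheaf.
\end{cor}

\begin{proof}
Put $F'=F-\pi^*G$. The form $\pi^*G$ vanishes on the center $\Pi$, so $F'$, like $F$, has no zero on the nonempty set $T\cap\Pi$. Thus $F'\neq0$, and $\pi$ induces a finite projection of $X'=Y_{F'}$. By Proposition \ref{prop:cone}, $X'$ has an Ulrich sheaf. Restrict it to $X'_C$, which equals $X_C$ as a subscheme of $V_C$.
\end{proof}

\begin{proof}[Proof of Theorem D]
In each part we take $X=Y_F$, where $F|_\Lambda\neq0$ and $X\setminus\Lambda$ is smooth and irreducible. We first record what this implies.

By Proposition \ref{prop:cone}, $X$ has no Ulrich sheaf. In suitable coordinates $F$ is monic in $w_1$, so $B[w]/(F)$ is a free $B$-module. It therefore embeds in its localization at a nonzero element of $B_1$, which is a domain because $X\setminus\Lambda$ is integral. Hence $X$ is a variety, and its homogeneous ideal is generated by $F$ and the ideal of $S$. By Proposition \ref{prop:threshold}(iii), we have $\Sigma_N(X)\subseteq\Lambda$, and the ideal is generated in degree at most $N$ if $N\geq90$. All the curves $X_C$ below miss $\Lambda$, so the last two assertions of the theorem will follow. Finally, the preimage in $X$ of an irreducible curve in $\PP^m$ is connected by the Fulton-Hansen theorem \cite{FH}, so it is irreducible whenever it is smooth.

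(i) Take $m=2$ and $F$ general. Then $\Lambda$ is a point $v\notin X$, and $X$ is a smooth irreducible surface by Bertini's theorem. Let $\pi$ be any projection whose center misses $X$ and $v$, and put $o=\pi(v)$.

If $\deg C\leq N$ and $o\notin C$, some form of degree $N$ vanishes on $C$ but not at $o$. After scaling it, Corollary \ref{cor:swap} applies. If $\deg C>N$, then Theorem A shows that $X_C$ has no $f_C$-Ulrich sheaf.

It remains to treat the case where $\deg C\geq3$ and $o\in C$. Suppose that $\cF$ is $f_C$-Ulrich. By Proposition \ref{prop:ambient}, $\cF$ extends to a $\pi$-Ulrich sheaf $\cE$ which is annihilated by all quadrics containing $T$. The point $v$ lies in $V_C$ but not in $X_C$, so it is not in the support of $\cE$. Away from $v$ these quadrics cut out $T$ as a scheme. So $\cE$ is an Ulrich sheaf on a two-dimensional subscheme of $T$ missing $v$, contrary to Lemma \ref{lma:vertex}.

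(ii) Regard the same $F$ as an element of $B[w_1,\dots,w_{m-1}]$. Then $X=Y_F$ is the cone over the surface in (i). A general $\pi$ maps $\Lambda$ isomorphically onto a linear space $\Lambda'\subset\PP^m$ of codimension $2$. A general translate $C$ misses $\Lambda'$, and $X_C$ is smooth by Kleiman's transversality theorem. Because $C\cap\Lambda'=\emptyset$, the Koszul complex of $\Lambda'$ gives an exact sequence
\[
0\to\cI_C(N-2)\to\cI_C(N-1)^2\to\cI_C(N)\to\cO_{\Lambda'}(N)\to0 .
\]
By $N$-regularity, $\rmH^1(\cI_C(N-1))=\rmH^2(\cI_C(N-2))=0$. Hence $\rmH^0(\cI_C(N))\to\rmH^0(\cO_{\Lambda'}(N))$ is surjective, and Corollary \ref{cor:swap} applies.

(iii) Let $0\neq G\in\rmH^0(\cI_C(N))$. Choose a general projection $\pi$ from $\PP^n$ to $\PP^m$. Its center meets $T$ in finitely many points, none of them on $\Lambda$. Moreover $C\cap\pi(\Lambda)=\emptyset$, $(\pi^*G)|_\Lambda\neq0$, and $T\cap V_C$ is a smooth surface by Kleiman's theorem. Let $F'$ be a general form of degree $N$ vanishing on $\Lambda$, and put $F=\pi^*G+F'$.

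The forms of degree $N$ vanishing on $\Lambda$ embed $T\setminus\Lambda$. So $X=Y_F$ misses $\Pi$, and by Bertini's theorem $X\setminus\Lambda$ is smooth and irreducible and $X_C$ is smooth. Corollary \ref{cor:swap} gives the $f_C$-Ulrich bundle.

To make the center general, fix $X$ and vary $\pi$ in the affine space of linear maps having the same restriction to the vector space underlying $\Lambda$. Every center disjoint from $\Lambda$ occurs in this family. The hypothesis $(\pi^*G)|_\Lambda=F|_\Lambda$ is unaffected, and finiteness of $f$ and transversality to $C$ are open conditions.
\end{proof}

\begin{rmk}\label{rmk:smooth}
Special projections give smooth examples in every dimension for large $N$. Let $S$ now be a smooth $m$-fold with no Ulrich sheaf \cite{Lo}, with coordinate ring $B$ and ideal generated in degree at most $N$. Let $C\subset\PP^m$ be a complete intersection of forms $G_1,\dots,G_{m-1}$ of degree $N$. Choose coordinates $x_0,x_1,w_1,\dots,w_{m-1}$ such that $C$ misses $\{x_0=x_1=0\}$. Identify $x_0,x_1$ with general elements of $B_1$, choose general $F_i\in B_N$, and set
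\[
X=\Proj B[w]/(G_1-F_1,\dots,G_{m-1}-F_{m-1}).
\]
The $G_i(0,0,w)$ form a regular sequence, so this ring is finite and free over $B$. Hence the ideal of $X$ is generated in degree at most $N$. Also $X$ has no Ulrich sheaf, since one would push forward to an Ulrich sheaf on $S$. It is smooth by Bertini's theorem and connected by \cite{FH}.

The forms $x_0,x_1,w$ define a finite projection $f$, and $X_C=\Gamma\times_{\PP^1}C$. Here $\Gamma\subset S$ is the smooth curve cut out by the $F_i$, and both maps to $\PP^1$ are given by $(x_0:x_1)$. An Ulrich line bundle on $\Gamma$ pulls back to an $f_C$-Ulrich line bundle on $X_C$.
\end{rmk}

\end{document}
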